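\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\title[Lower bounds for all eigenvalues]{Optimal lower bounds for all eigenvalues along modified Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal lower bound, up to a universal factor, for every eigenvalue of the drift Laplacian along a closed modified Ricci flow, in every dimension and at every time. The only hypothesis is one that is already necessary to bound the first eigenvalue. On an eternal flow, each eigenvalue is at least a universal multiple of the corresponding Gaussian eigenvalue. We also show that the Gaussian has the largest heat trace among all complete shrinkers.
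\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold and $f$ a smooth function. The drift Laplacian $\cL=\Delta-\nabla_{\nabla f}$ is symmetric for the measure $\e^{-f}\,dv$. We call $(M,g,f)$ a shrinker if $g$ is complete and $\Hess_f+\Ric=\frac12\,g$. On a closed manifold or a shrinker, the spectrum of $-\cL$ is a sequence
\begin{align}
0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots\to\infty\,.
\end{align}
The model is the Gaussian shrinker, which is $\RR^n$ with $f=\frac{|x|^2}{4}$. Its eigenvalues are
\begin{align}\label{e:gamma}
\gamma_k=\frac d2\,,\quad\text{where $d\geq0$ is the least integer with }\binom{n+d}{n}\geq k+1\,.
\end{align}
Thus $\gamma_1=\frac12$, and $\gamma_k$ is comparable to $n\,k^{1/n}$ once $k\geq2^n$.

Shrinkers are the fixed points of the modified Ricci flow
\begin{align}\label{e:flow}
g_t=g-2\Hess_f-2\Ric\,,\qquad f_t=\frac n2-S-\Delta f\,,
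\end{align}
where $S$ is the scalar curvature. Every shrinker has $\lambda_1\geq\frac12$, \cite{CxZ,HN}. Colding and Minicozzi, \cite{CM}, carried this over to flows: if $M$ is closed and a solution of \eqref{e:flow} on $[t_0,\infty)$ subconverges to a shrinker, then $\lambda_1(t)>\frac12$ at all times.

Our subject is the rest of the spectrum. In place of convergence, we assume only that
\begin{align}\label{e:H}
\limsup_{t\to\infty}\ \e^t\,\lambda_1(t)=\infty\,.
\end{align}
This holds in the setting of \cite{CM}. By \cite{HN}, it also holds when the flow is the rescaling of a Ricci flow with the conjugate heat kernel based at a point. It cannot be weakened, since $\lambda_1(t)\to0$ whenever it fails.

\begin{Thm}\label{t:main}
There is a universal constant $c>0$ with the following property. Suppose that $M^n$ is closed and $g,f$ satisfy \eqref{e:flow} on $[t_0,\infty)$ and \eqref{e:H}. Then, for all $t\geq t_0$ and $k\geq1$, we have $\lambda_1(t)>\frac12$ and
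\begin{align}\label{e:main}
\lambda_k(t)\geq c\,\min\left\{\gamma_k\,,\ n\,\e^{t-t_0}\left[1+\Big(\frac{\log(k+1)}{n}-(t-t_0)\Big)_+\right]^2\right\}.
\end{align}
In particular, if the flow is eternal, then $\lambda_k(t)\geq c\,\gamma_k$ for all $k$ and $t$.

Conversely, for each $n\geq2$, $k\geq1$ and $t\geq t_0$, there is such a flow for which $\lambda_k(t)$ is at most $c^{-1}$ times the minimum in \eqref{e:main}.
\end{Thm}

No bound on curvature or entropy is assumed, and $c$ does not depend on $n$. The theorem says that the Gaussian bound holds for roughly the first $\e^{n(1+t-t_0)}$ eigenvalues. Beyond these, the worst case grows only like $(\log k)^2$.

One cannot take $c=1$, since the round shrinking sphere has $\lambda_{n+1}=\frac{n}{2(n-1)}$ while $\gamma_{n+1}=1$. The next theorem shows that, when $\gamma_k$ is small compared to $n$, losing one Gaussian level in this way is asymptotically the worst that can happen. It applies to \emph{supersolutions}, by which we mean that
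\begin{align}\label{e:super}
g_t\geq g-2\Hess_f-2\Ric\quad\text{and}\quad\e^{-f}\,dv\ \text{ is independent of $t$}\,.
\end{align}

\begin{Thm}\label{t:super}
If $M^n$ is closed and $g,f$ satisfy \eqref{e:super} on $[t_0,\infty)$ and \eqref{e:H}, then at every time:
\begin{enumerate}
\item For $\beta>4\log3$,
\begin{align}
\sum_{k\geq0}\e^{-\beta\lambda_k}\leq\exp\left(\frac{n}{(\e^{\beta/4}-3)^2}\right).
\end{align}
\item If $k\geq1$ and $2\gamma_k<n$, then
\begin{align}
\lambda_k\geq\left(1-\frac{6}{\log(n/2\gamma_k)}\right)\left(\gamma_k-\frac12\right).
\end{align}
\item The bound \eqref{e:main} holds with $t-t_0$ replaced by zero.
\end{enumerate}
\end{Thm}

The exponent in (1) is asymptotic to $n\,\e^{-\beta/2}$ as $\beta\to\infty$, just as for the Gaussian. For shrinkers, which may be non-compact, the comparison is exact:

\begin{Thm}\label{t:shrinker}
On every $n$-dimensional shrinker and for every $\beta>0$,
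\begin{align}\label{e:trace}
\sum_{k\geq0}\e^{-\beta\lambda_k}\leq\big(1-\e^{-\beta/2}\big)^{-n}=\sum_{k\geq0}\e^{-\beta\gamma_k}\,.
\end{align}
Equality for one $\beta$ implies that the shrinker is the Gaussian.
\end{Thm}

The examples for Theorem \ref{t:main} show that \eqref{e:trace} fails for general flows. We do not know whether it holds for all eternal flows satisfying \eqref{e:H}, nor do we know the best $c$ in \eqref{e:main}.

\vskip1mm
Earlier work on flows concerns eigenvalues near $\frac12$ and splitting, \cite{HN,CM,FL}. For shrinkers, He, \cite{He}, proved $\lambda_k\geq c(n)\,k^{1/n}$, with a better exponent under slower volume growth, and Yan, \cite{Y}, proved the Weyl law. Wang and Wang, \cite{WW}, bounded the heat kernel of $\cL$ by a Mehler type expression times a dimensional constant. Theorem \ref{t:shrinker} comes from finding the sharp constant in their estimate.

A closed manifold with $\Hess_f+\Ric\geq\frac12\,g$ is a static supersolution. Milman, \cite{Mi}, asked whether this curvature bound gives $\lambda_k\geq\gamma_k$, and noted that the sphere is a counterexample. The comparison also fails on manifolds diffeomorphic to $\RR^n$, \cite{A,DuM}. For closed manifolds, Theorem \ref{t:super} shows that it does hold up to a universal factor for $k\leq2^n$.

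To count eigenfunctions $u=(u_0,\dots,u_k)$, we use the matrix $u\,u^T$. It has rank at most one at each point, so its von Neumann entropy vanishes, but its normalized average has entropy $\log(k+1)$. We estimate this gain by flowing the matrix forward by the heat equation and backward by the conjugate heat equation. The scalar version of the forward argument is the semigroup method, \cite{BGL}, used for Ricci flow in \cite{HN,Ba}; it can also be viewed as a stochastic localization, \cite{E}. The matrix quantities come from quantum information theory, \cite{Pe}. See \cite{GJL,GLMM} for other bounds of matrix entropy by Fisher information.

\section{Matrix inequalities}

Let $G$ be a positive definite symmetric matrix. Its entropy is
\begin{align}
\cH(G)=\tr G\,\log\tr G-\tr(G\log G)\,.
\end{align}
This function is homogeneous of degree one. It extends continuously to semidefinite matrices and vanishes on those of rank at most one.

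Given a symmetric matrix $D$, choose an orthonormal basis in which $G$ is diagonal with entries $p_i$, and set
\begin{align}
B_G(D)&=\sum_{i,j}\frac{2\,D_{ij}^2}{p_i+p_j}\,,\notag\\
Q_G(D)&=\sum_{i,j}\frac{\log p_i-\log p_j}{p_i-p_j}\,D_{ij}^2\,,\\
R_G(D)&=\sum_{i,j}\frac{p_i+p_j}{2\,p_i\,p_j}\,D_{ij}^2\,.\notag
\end{align}
The quotient in $Q_G$ is read as $1/p_i$ when $p_i=p_j$. These are the Bures, Kubo--Mori and right logarithmic metrics, \cite{Pe}. The usual formula for the derivative of $\log G$ gives
\begin{align}\label{e:hess}
-\Hess_{\cH}(D,D)=Q_G(D)-\frac{(\tr D)^2}{\tr G}\,.
\end{align}
Completing the square in each entry gives
\begin{align}\label{e:dual}
B_G(D)=\max_{X=X^T}\tr\,(2XD-X^2G)\,,\qquad R_G(D)=\max_X\,\tr\,(2XD-XGX^T)\,.
\end{align}
Therefore $B$ and $R$ are convex and homogeneous of degree one in the pair $(G,D)$. In particular, let $\Gamma$ be a positive definite matrix function and $\xi$ a scalar function on a measure space. Since $R_\Gamma(\xi\,\Gamma)=\xi^2\tr\Gamma$, we get
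\begin{align}\label{e:jensen}
R_{\int\Gamma}\Big(\int\xi\,\Gamma\Big)\leq\int\xi^2\,\tr\Gamma\,.
\end{align}

Define $\Lambda(b,r)=b\,\log\big(1+2\sqrt{r/b}\,\big)$ for $b>0$ and $r\geq0$, with $\Lambda(0,r)=0$. This function is non-negative, concave and homogeneous of degree one. Hence it is non-decreasing in each variable, and for any measure
\begin{align}\label{e:Lam}
\int\Lambda(b,r)\leq\Lambda\Big(\int b\,,\int r\Big)\,.
\end{align}

\begin{Lem}\label{l:BQR}
We have
\begin{align}
\frac{(\tr D)^2}{\tr G}\leq B_G(D)\leq Q_G(D)\leq R_G(D)\,,\qquad Q_G(D)\leq\Lambda\big(B_G(D),R_G(D)\big)\,.
\end{align}
\end{Lem}

\begin{proof}
The first inequality is \eqref{e:dual} with $X$ a multiple of the identity. By \eqref{e:Lam}, the others can be checked one entry at a time. If $p_i/p_j=\e^{2\theta}$ with $\theta\geq0$, then the coefficients in $B,Q,R$ are in the ratio $1:\theta\coth\theta:\cosh^2\theta$, which is non-decreasing. For the last inequality, put $z=\e^{-\theta}$. Since $\e^z\leq1+z+z^2$ on $[0,1]$,
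\begin{align}
\theta\coth\theta=\theta+\frac{\theta\,z}{\sinh\theta}\leq\theta+z\leq\theta+\log(1+z+z^2)=\log(1+2\cosh\theta)\,.
\end{align}
\end{proof}

When $G$ is a function on $M$, we write $B_G(\nabla G)=\sum_aB_G(\nabla_aG)$ in an orthonormal frame, and similarly for $Q$ and $R$. Lemma \ref{l:BQR} holds for these sums as well, by \eqref{e:Lam}.

\begin{Lem}\label{l:product}
If $u$ is vector valued, $\delta>0$ and $G=u\,u^T+\delta\Id$, then $B_G(\nabla G)\leq4\,|\nabla u|^2$. For any positive definite $G$ and positive function $\phi$,
\begin{align}\label{e:product}
B_{\phi G}(\nabla(\phi\,G))=\phi\,\Big(B_G(\nabla G)+2\,\langle\nabla\tr G,\nabla\log\phi\rangle+|\nabla\log\phi|^2\,\tr G\Big)\,.
\end{align}
In particular, replacing $G$ by $\phi\,G$ multiplies $B_G(\nabla G)-\frac{|\nabla\tr G|^2}{\tr G}$ by $\phi$.
\end{Lem}

\begin{proof}
The first claim follows from \eqref{e:dual}, since for symmetric $X$
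\begin{align}
\tr\,(2X\nabla_aG-X^2G)\leq4\,\langle Xu,\nabla_au\rangle-|Xu|^2\leq4\,|\nabla_au|^2\,.
\end{align}
The bilinear form associated to $B_G$ satisfies $B_G(G,D)=\tr D$, so expanding gives \eqref{e:product}. For the last claim, subtract \eqref{e:product} for the $1\times1$ matrix $\tr G$.
\end{proof}

\section{Entropy evolution}\label{s:evol}

Throughout this section, $M$ is closed and $g,f$ satisfy \eqref{e:super} and \eqref{e:H}. Translate time so that the slice of interest is $t=0$, put $A=\e^{-t_0}\geq1$, and normalize $\int\e^{-f}\,dv=1$.

We first undo the rescaling. Let $\varphi_t$ be the diffeomorphisms generated by $\nabla f$ with $\varphi_0=\Id$. For $s=-\e^{-t}\in[-A,0)$, set
\begin{align}\label{e:undo}
\hat g(s)=\e^{-t}\,\varphi_t^*\,g(t)\,,\qquad\nu_s=\varphi_t^*\,(\e^{-f}\,dv)\,.
\end{align}
From now on we use $\hat g$ and omit the hat. With $\Box=\partial_s-\Delta$, \eqref{e:super} becomes
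\begin{align}\label{e:ddt}
\partial_sg+2\Ric\geq0\,,\qquad\frac{d}{ds}\int\phi\,d\nu_s=\int\Box\phi\,d\nu_s\quad\text{for all smooth }\phi\,.
\end{align}
For a solution of \eqref{e:flow}, $g(s)$ is a Ricci flow. The eigenvalues of $(g(s),\nu_s)$ are $\e^t\lambda_k(t)$. Thus \eqref{e:H} says that the spectral gap of $\nu_s$ tends to infinity along a sequence $s_j\uparrow0$.

If $\Box u=0$, then the Bochner formula gives $\Box|\nabla u|^2\leq-2\,|\Hess_u|^2$. If also $u>0$, then
\begin{align}\label{e:boch}
\Box\,(u\log u)=-\frac{|\nabla u|^2}{u}\,,\qquad\Box\,\frac{|\nabla u|^2}{u}\leq-2\,u\,|\Hess_{\log u}|^2\,.
\end{align}

The next lemma is the only place where \eqref{e:H} is used.

\begin{Lem}\label{l:limit}
Let $u$ be a vector valued solution of $\Box u=0$ on $[s_0,0)$, and let $\Phi$ be smooth and convex near the convex hull of $u(M,s_0)$. Then
\begin{align}
\int\Phi(u)\,d\nu_{s_0}-\Phi\Big(\int u\,d\nu_{s_0}\Big)=\int_{s_0}^0\int\sum_a\Hess_\Phi(\nabla_au,\nabla_au)\,d\nu_s\,ds\,.
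\end{align}
\end{Lem}

\begin{proof}
By the maximum principle, $u$ stays in the convex hull and $|\nabla u|$ stays bounded. By \eqref{e:ddt}, the mean $\bar u=\int u\,d\nu_s$ is constant. The spectral gap gives $\int|u-\bar u|^2\,d\nu_{s_j}\to0$, so $\int\Phi(u)\,d\nu_{s_j}\to\Phi(\bar u)$. Now integrate \eqref{e:ddt} for $\Phi(u)$ from $s_0$ to $s_j$. The integrand is non-negative, so we may let $j\to\infty$.
\end{proof}

For a probability measure $\nu$, write $\Ent_\nu(w)=\int w\log w\,d\nu-\bar w\log\bar w$, where $\bar w=\int w\,d\nu$. Lemma \ref{l:limit} and \eqref{e:boch} give the log Sobolev inequality (cf.\ \cite{HN})
\begin{align}\label{e:LSI}
\Ent_{\nu_s}(w)\leq|s|\int\frac{|\nabla w|^2}{w}\,d\nu_s\,.
\end{align}

We say that a smooth positive definite matrix function $\Gamma$ has \emph{energy at most $E>0$ at time $s$} if
\begin{align}
\int\tr\Gamma\,d\nu_s=1\qquad\text{and}\qquad|s|\int B_\Gamma(\nabla\Gamma)\,d\nu_s\leq2\,n\,E\,.
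\end{align}
Our goal is to bound
\begin{align}
\chi_s(\Gamma)=\cH\Big(\int\Gamma\,d\nu_s\Big)-\int\cH(\Gamma)\,d\nu_s
\end{align}
in terms of $n$ and $E$, independently of the size of the matrix. Both notions are invariant under parabolic rescaling, so we take $s=-1$ and write $w=\tr\Gamma$.

\subsection{Flowing forward}

Let $G$ solve $\Box G=0$ with $G(\cdot,-1)=\Gamma$, and put $W=\tr G$. Then $G$ is positive definite and $\int W\,d\nu_s=1$. By Lemma \ref{l:limit} and \eqref{e:hess},
\begin{align}\label{e:chi}
\chi_{-1}(\Gamma)=\int_{-1}^0\int\Big(Q_G(\nabla G)-\frac{|\nabla W|^2}{W}\Big)\,d\nu_s\,ds\,.
\end{align}
We will bound $Q$ by estimating $B$ and $R$.

\begin{Lem}\label{l:B}
We have $\Box\,B_G(\nabla G)\leq0$. Hence $\int B_G(\nabla G)\,d\nu_s\leq2\,n\,E$ for all $s\geq-1$.
\end{Lem}

\begin{proof}
Work at a point, in an orthonormal frame that is radially parallel and evolves by $\partial_se_a=-\frac12\,(\partial_sg)(e_a)$. Put $D_a=\nabla_aG$ and $Z=\partial_sg+2\Ric\geq0$. Commuting derivatives gives $\Box D_a=-\frac12\sum_bZ_{ab}\,D_b$. The function $\Theta(G,D_1,\dots,D_n)=\sum_aB_G(D_a)$ is smooth, convex and invariant under rotations of the frame. The chain rule therefore gives
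\begin{align}
\Box\,B_G(\nabla G)\leq-\sum_{a,b}Z_{ab}\,B_G(D_a,D_b)\leq0\,,
\end{align}
since the last sum is the trace of a product of two non-negative matrices.
\end{proof}

Let $K(x,s;y,s')$ be the heat kernel of $\Box$. For $s>-1$, abbreviate $K=K(x,s;y,-1)$ and set
\begin{align}
d\nu_{x,s}=K\,dv(y)\,,\qquad\xi(y)=\nabla_x\log K\in T_xM\,,\qquad I(x,s)=\int|\xi|^2\,w\,d\nu_{x,s}\,.
\end{align}
Since $G=\int\Gamma\,d\nu_{x,s}$ and $\nabla G=\int\xi\,\Gamma\,d\nu_{x,s}$, \eqref{e:jensen} gives
\begin{align}\label{e:RI}
R_G(\nabla G)\leq I\,.
\end{align}
When $w\equiv1$, the function $I$ is the Fisher information estimated in \cite{Ba}; see also \cite{CK}. We need a weighted version of that estimate.

\begin{Lem}\label{l:I}
If $\epsilon=s+1\in(0,1)$, then
\begin{align}
\int I\,d\nu_s\leq2\,n\,E\,\Big(1+\frac{1}{2\sqrt{E\,\epsilon}}\Big)^2\,.
\end{align}
\end{Lem}

\begin{proof}
Fix $(x,s)$ and let $u$ be a positive solution of the heat equation on $[-1,s]$. Integrating \eqref{e:boch} against the conjugate heat kernel based at $(x,s)$ gives
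\begin{align}
\Ent_{\nu_{x,s}}\big(u(\cdot,-1)\big)\geq\epsilon\,\frac{|\nabla u|^2}{u}(x,s)\,.
\end{align}
Given $v\in T_xM$, apply this with $u(\cdot,-1)=\e^{\langle v,\xi\rangle}/m$, where $m=\int\e^{\langle v,\xi\rangle}\,d\nu_{x,s}$. Then $u(x,s)=1$, and the left side is $\langle v,\nabla u(x,s)\rangle-\log m$. Thus
\begin{align}
\log m\leq\langle v,\nabla u\rangle-\epsilon\,|\nabla u|^2\leq\frac{|v|^2}{4\,\epsilon}\,.
\end{align}
Let $\theta\in(0,1)$ and average the resulting bound for $m$ over a centered Gaussian $v$ with covariance $2\,\theta\,\epsilon\Id$. This gives $\int\e^{\theta\epsilon|\xi|^2}\,d\nu_{x,s}\leq(1-\theta)^{-n/2}$. The entropy inequality $\int w\,\phi\,d\nu\leq\Ent_\nu(w)+\bar w\,\log\int\e^\phi\,d\nu$ now yields
\begin{align}\label{e:Ipt}
\theta\,\epsilon\,I(x,s)\leq\Ent_{\nu_{x,s}}(w)+\frac{n\,\theta}{2\,(1-\theta)}\,W(x,s)\,.
\end{align}
By \eqref{e:ddt}, \eqref{e:boch} and Lemmas \ref{l:BQR} and \ref{l:B},
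\begin{align}
\int\Ent_{\nu_{x,s}}(w)\,d\nu_s(x)=\int_{-1}^s\int\frac{|\nabla W|^2}{W}\,d\nu_{s'}\,ds'\leq2\,n\,E\,\epsilon\,.
\end{align}
Integrating \eqref{e:Ipt} therefore gives $\int I\,d\nu_s\leq\frac{2nE}{\theta}+\frac{n}{2\epsilon(1-\theta)}$. Minimize over $\theta$.
\end{proof}

Define
\begin{align}
\Psi(x)=2\int_0^x\log\big(3+y^{-1/2}\big)\,dy\,.
\end{align}
By Jensen's inequality, $\Psi(1)\leq2\log5<4$. Since $2\log(3+y^{-1/2})\leq\log\frac1y+6\sqrt y$,
\begin{align}\label{e:Psi}
\Psi(x)\leq x\,\Big(5+\log\frac1x\Big)\qquad\text{for }0<x\leq1\,.
\end{align}

\begin{Pro}\label{p:forward}
If $\Gamma$ has energy at most $E$ at some time $s$, then
\begin{align}
\chi_s(\Gamma)\leq n\,\Psi(E)\qquad\text{and}\qquad\chi_s(\Gamma)\leq n\,\big(4+3\sqrt E\,\big)\,.
\end{align}
\end{Pro}

\begin{proof}
Rescale so that the given time is $-1$. Combining \eqref{e:Lam}, \eqref{e:RI} and Lemmas \ref{l:BQR}, \ref{l:B} and \ref{l:I}, we get
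\begin{align}\label{e:rate}
\int Q_G(\nabla G)\,d\nu_{-1+\epsilon}\leq2\,n\,E\,\log\Big(3+\frac{1}{\sqrt{E\,\epsilon}}\Big)\,.
\end{align}
Using this in \eqref{e:chi} gives the first claim. It also gives the second when $E\leq1$.

Suppose that $E>1$ and put $s_1=-1+\frac1E$. By \eqref{e:rate}, the interval $[-1,s_1]$ contributes at most $n\,\Psi(1)<4n$ to \eqref{e:chi}. On $[s_1,0)$, bound the integrand by $I-I_0$, where $I_0=|\nabla W|^2/W\leq I$. Computing $\Delta W$ in two ways gives
\begin{align}
I_0+W\,\Delta\log W=\Delta W=I+\int(\Delta_x\log K)\,w\,d\nu_{x,s}\,.
\end{align}
Therefore, by the Cauchy--Schwarz inequality and \eqref{e:boch} for $W$ and for $K$,
\begin{align}
(I-I_0)^2&\leq2\,n\,W\,\Big(W\,|\Hess_{\log W}|^2+\int|\Hess_{\log K}|^2\,w\,d\nu_{x,s}\Big)\notag\\
&\leq-n\,W\,\Box\,(I_0+I)\,.
\end{align}
Since $\int W\,d\nu_s=1$, it follows that
\begin{align}
\Big(\int(I-I_0)\,d\nu_s\Big)^2\leq\int\frac{(I-I_0)^2}{W}\,d\nu_s\leq-n\,\frac{d}{ds}\int(I_0+I)\,d\nu_s\,.
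\end{align}
Integrate in $s$, using $|s_1|\leq1$ and Lemma \ref{l:I} with $E\,\epsilon=1$, to get
\begin{align}
\int_{s_1}^0\int(I-I_0)\,d\nu_s\,ds\leq\Big(2\,n\int I\,d\nu_{s_1}\Big)^{1/2}\leq3\,n\,\sqrt E\,.
\end{align}
\end{proof}

\subsection{Flowing backward}

Now assume that $g(s)$ is a Ricci flow, and write $d\nu_s=\e^{-h}\,dv$. For a positive definite matrix function $U$, define a matrix version of Perelman's functional, \cite{P}, by
\begin{align}
\cF(U)=\int\big(B_U(\nabla U)+S\,\tr U\big)\,dv\,.
\end{align}

\begin{Lem}\label{l:F}
If $\partial_sU=-\Delta U+S\,U$, then $\cF(U)$ is non-decreasing in $s$.
\end{Lem}

\begin{proof}
Given a one form $X$ with values in the symmetric matrices, set
\begin{align}
Y=\sum_aX_a^2+2\dv X-S\Id\,.
\end{align}
By \eqref{e:dual} and integration by parts, $\cF(U)=\max_X\big(-\int\tr(YU)\,dv\big)$. Let $s_1<s_2$. Take the maximizer $X$ at time $s_1$, which is smooth, and evolve it by $\partial_sX=\Delta X-\Ric(X)$. Along a Ricci flow,
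\begin{align}
\Box\sum_aX_a^2=-2\sum_{a,b}(\nabla_bX_a)^2\,,\quad\Box\dv X=2\sum_{a,b}\Ric_{ab}\nabla_bX_a\,,\quad\Box S=2\,|\Ric|^2\,.
\end{align}
Adding these gives a matrix version of a Bochner formula in \cite{FH}:
\begin{align}
\Box Y=-2\sum_{a,b}\big(\nabla_bX_a-\Ric_{ab}\Id\big)^2\leq0\,.
\end{align}
Hence $\frac{d}{ds}\int\tr(YU)\,dv=\int\tr\big((\Box Y)\,U\big)\,dv\leq0$. It follows that $\cF(U)$ at time $s_1$ is at most $-\int\tr(YU)\,dv$ at time $s_2$, and this is at most $\cF(U)$ at time $s_2$.
\end{proof}

Let $U_r$ be the solution of $\partial_sU=-\Delta U+S\,U$ at time $-1-r$, starting from $U_0=\Gamma\,\e^{-h}$. Explicitly,
\begin{align}\label{e:U}
U_r(z)=\int K(y,-1;z,-1-r)\,\Gamma(y)\,d\nu_{-1}(y)\,.
\end{align}
Integrals involving $U_r$ are taken at time $-1-r$.

\begin{Lem}\label{l:back}
If $E\geq1$, $1\leq T\leq\frac A3$ and $0<r\leq T$, then
\begin{align}
\int B_{U_r}(\nabla U_r)\,dv\leq5\,n\,E\qquad\text{and}\qquad\int R_{U_r}(\nabla U_r)\,dv\leq\frac{n}{2r}+\frac{n}{2T}\leq\frac nr\,.
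\end{align}
\end{Lem}

\begin{proof}
The maximum principle gives $S\geq-\frac{n}{2(s+A)}$. Since $A-1-T\geq T$, we have $S\geq-\sigma$ on $[-1-T,0)$, where $\sigma=\frac{n}{2T}\leq\frac n2$.

We next recall an argument of Kuang and Zhang, \cite{KZ}. Perelman's quantity $P=2\Delta h-|\nabla h|^2+S$ satisfies
\begin{align}
\big(-\partial_s-\Delta+2\nabla_{\nabla h}\big)P=-2\,|\Ric+\Hess_h|^2\leq-\frac2n\,(S+\Delta h)^2\leq-\frac{(P-\sigma)_+^2}{2n}\,,
\end{align}
where the last step used $2\,(S+\Delta h)=P+|\nabla h|^2+S\geq P-\sigma$. Applying the maximum principle backward from times tending to $0$ gives $P\leq\sigma+2n$ at time $-1$. By \eqref{e:product} and integration by parts,
\begin{align}
\cF(U_0)=\int\big(B_\Gamma(\nabla\Gamma)+P\,w\big)\,d\nu_{-1}\leq2\,n\,E+\sigma+2\,n\,.
\end{align}
Lemma \ref{l:F} now gives $\int B_{U_r}(\nabla U_r)\,dv\leq2nE+2\sigma+2n\leq5nE$.

For the second claim, let $K$ denote the kernel in \eqref{e:U}. Perelman's inequality $\frac{d}{ds}\cF\geq\frac2n\,\cF^2$ for scalar solutions of mass one, \cite[Section 1]{P}, gives
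\begin{align}
\int\Big(\frac{|\nabla_zK|^2}{K}+S\,K\Big)\,dv(z)\leq\frac{n}{2r}\qquad\text{for each }y\,.
\end{align}
By \eqref{e:jensen}, $R_{U_r}(\nabla U_r)\leq\int\frac{|\nabla_zK|^2}{K}\,w\,d\nu_{-1}(y)$. Integrate this in $z$ and use $S\geq-\sigma$.
\end{proof}

\begin{Pro}\label{p:back}
If $g(s)$ is a Ricci flow on $[-A,0)$ and $\Gamma$ has energy at most $E\geq1$ at time $-1$, then
\begin{align}\label{e:back}
\chi_{-1}(\Gamma)\leq n\,\Big(\log E+17+11\sqrt{E/A}\,\Big)\,.
\end{align}
When $A\leq3$, this holds for all supersolutions.
\end{Pro}

\begin{proof}
For $A\leq3$, this follows from Proposition \ref{p:forward}. Suppose that $A>3$ and put $T=\min\{E,A/3\}\geq1$. Define $\Gamma_r=U_r\,\e^h$ and $\Sigma(r)=\int\cH(U_r)\,dv$. Since $\int U_r\,dv$ is constant and $\cH$ is homogeneous,
\begin{align}\label{e:split}
\chi_{-1}(\Gamma)=\Sigma(r)-\Sigma(0)+\chi_{-1-r}(\Gamma_r)\,.
\end{align}

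We first bound the change in $\Sigma$. The scalar curvature terms in $\Sigma'$ cancel by homogeneity, so integration by parts and \eqref{e:hess} give $\Sigma'\leq\int Q_{U_r}(\nabla U_r)\,dv$. By Lemmas \ref{l:BQR} and \ref{l:back}, this is at most $\Lambda(5nE,\frac nr)$ and also at most $\frac{n}{2r}+\frac{n}{2T}$. Use the first bound for $r\leq\frac{1}{5E}$ and the second afterwards. For all $r\leq T$, we get
\begin{align}\label{e:Sigma}
\Sigma(r)-\Sigma(0)&\leq n\int_0^1\log\big(1+2\,y^{-1/2}\big)\,dy+\frac n2\,\log(5\,E\,T)+\frac n2\notag\\
&\leq\frac n2\,\log(E\,T)+3\,n\,.
\end{align}

Next, we find an $r$ for which $\Gamma_r$ has small energy. Put $w_r=\tr\Gamma_r$ and
\begin{align}
\eta(r)=\Ent_{\nu_{-1-r}}(w_r)\,,\qquad J(r)=\int\frac{|\nabla w_r|^2}{w_r}\,d\nu_{-1-r}\,.
\end{align}
Since $\partial_rw_r=\Delta w_r-2\langle\nabla h,\nabla w_r\rangle$, \eqref{e:ddt} gives $\eta'=-J$. By \eqref{e:LSI}, $\eta\leq(1+r)\,J$. Thus $(1+r)\,\eta$ is non-increasing, and it starts at $\eta(0)\leq J(0)\leq2nE$. Consequently, some $r\in[\frac T2,T]$ satisfies
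\begin{align}
(1+r)\,J(r)\leq(1+T)\,\frac2T\,\eta\Big(\frac T2\Big)\leq\frac{8\,n\,E}{T}\,.
\end{align}
The last claim of Lemma \ref{l:product}, together with $B\leq R$ and Lemma \ref{l:back}, gives
\begin{align}
\int B_{\Gamma_r}(\nabla\Gamma_r)\,d\nu_{-1-r}\leq J(r)+\int B_{U_r}(\nabla U_r)\,dv\leq J(r)+\frac nr\,.
\end{align}
As $r\geq\frac12$, the energy of $\Gamma_r$ at time $-1-r$ is at most $\frac{4E}{T}+\frac32$. By Proposition \ref{p:forward}, $\chi_{-1-r}(\Gamma_r)\leq n\,(8+6\sqrt{E/T})$. Combining this with \eqref{e:split} and \eqref{e:Sigma} gives
\begin{align}
\chi_{-1}(\Gamma)\leq n\,\Big(\frac12\,\log(E\,T)+11+6\sqrt{E/T}\,\Big)\,.
\end{align}
Finally, $T\leq E$ and $\sqrt{E/T}\leq1+\sqrt{3E/A}$, so \eqref{e:back} follows.
\end{proof}

\section{Eigenvalue bounds}

We keep the notation of Section \ref{s:evol}. The numbers $\lambda_i$ to be estimated are the eigenvalues of $(g(-1),\nu_{-1})$.

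\begin{Lem}\label{l:count}
Suppose that $p_0,\dots,p_k>0$ have sum one and that $E>0$ satisfies $E\geq\frac2n\sum p_i\lambda_i$. Then the bounds in Propositions \ref{p:forward} and \ref{p:back} hold with $-\sum p_i\log p_i$ in place of $\chi$. In particular, they hold for $\log(k+1)$ whenever $E\geq\frac2n\,\lambda_k$.
\end{Lem}

\begin{proof}
Let $u_0,\dots,u_k$ be orthogonal eigenfunctions with $\int u_i^2\,d\nu_{-1}=p_i$. For $\delta>0$, set
\begin{align}
\Gamma=\frac{u\,u^T+\delta\Id}{1+(k+1)\,\delta}\,.
\end{align}
By Lemma \ref{l:product}, $\Gamma$ has energy at most $E$. As $\delta\to0$, the average of $\Gamma$ tends to the diagonal matrix with entries $p_i$, while $\cH(\Gamma)\to0$ uniformly. Hence $\chi_{-1}(\Gamma)\to-\sum p_i\log p_i$. The last claim is the case of equal weights.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t:main}]
The bound for $\lambda_1$ is proved as in \cite{HN,CM}. Let $u$ solve the heat equation starting from a first eigenfunction at time $-1$. Then $\int|\nabla u|^2\,d\nu_s$ is non-increasing. Its derivative at $s=-1$ is negative, since a non-constant function on a closed manifold has non-zero Hessian. Lemma \ref{l:limit} gives
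\begin{align}
\int u^2\,d\nu_{-1}=2\int_{-1}^0\int|\nabla u|^2\,d\nu_s\,ds<2\int|\nabla u|^2\,d\nu_{-1}\,,
\end{align}
so $\lambda_1>\frac12$.

Now put $E=\frac2n\,\lambda_k$ and $\ell=\frac1n\log(k+1)$, and recall that $A=\e^{t-t_0}$ in the original time variable.

Suppose first that $E\leq A$. Let $C_0=40\,\e^{28}$ and $d=\lceil C_0\,n\,E\rceil$. We claim that $k+1\leq\binom{n+d}{n}$. If $E\leq\frac1{40}$, use that $\binom{n+d}{n}\geq(1+\frac nd)^d$, which is increasing in $d$. Since $d\geq4nE$, Lemma \ref{l:count} and \eqref{e:Psi} give
\begin{align}
\log\binom{n+d}{n}\geq4\,n\,E\,\log\frac{1}{4E}\geq n\,E\,\Big(5+\log\frac1E\Big)\geq\log(k+1)\,.
\end{align}
If $E>\frac1{40}$, apply \eqref{e:back} with $\max\{E,1\}\leq\min\{40E,A\}$ to get
\begin{align}
k+1\leq(C_0\,E)^n\leq\Big(\frac dn\Big)^n\leq\binom{n+d}{n}\,.
\end{align}
This proves the claim. By \eqref{e:gamma}, $\gamma_k\leq\frac d2\leq C_0\,\lambda_k+\frac12\leq(C_0+1)\,\lambda_k$.

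Suppose instead that $E=A\,z^2$ with $z>1$. Then \eqref{e:back} gives
\begin{align}
\ell-\log A\leq2\log z+17+11\,z\leq30\,z\,.
\end{align}
Hence $1+(\ell-\log A)_+\leq31\,z$. Since $\lambda_k=\frac n2\,A\,z^2$, \eqref{e:main} holds in this case too. For an eternal flow, let $t_0\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:super}]
The preceding proof with $A=1$ uses only \eqref{e:super}, and this gives (3).

For (1), fix $k\geq1$ and take $p_i=\e^{-\beta\lambda_i}/Z$, where $Z=\sum_{i\leq k}\e^{-\beta\lambda_i}$. Put $E=\frac2n\sum p_i\lambda_i$ and $a=\e^{\beta/4}>3$. Lemma \ref{l:count} gives
\begin{align}
\frac1n\log Z&=-\frac1n\sum p_i\log p_i-\frac{\beta E}{2}\leq\Psi(E)-\frac{\beta E}{2}\leq2\int_0^\infty\Big(\log\frac{3+y^{-1/2}}{a}\Big)_+dy\notag\\
&=\int_a^\infty\frac{2\,db}{b\,(b-3)^2}\leq\frac{1}{(a-3)^2}\,.
\end{align}
Now let $k\to\infty$.

For (2), put $j=2\gamma_k-1<n$. There is nothing to prove unless $j\geq1$ and $2\lambda_k=\theta\,j$ with $\theta<1$. By \eqref{e:gamma}, $k\geq\binom{n+j}{j}\geq(n/j)^j$. Lemma \ref{l:count} and \eqref{e:Psi}, with $E=\theta j/n$, give
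\begin{align}
j\,\log\frac nj\leq\theta\,j\,\Big(5+\log\frac1\theta+\log\frac nj\Big)\leq\theta\,j\,\log\frac nj+6\,j\,.
\end{align}
Thus $\theta\geq1-6/\log(n/j)$, and (2) follows since $j<2\gamma_k$.
\end{proof}

\subsection{Sharpness}

Take a closed Ricci flow on $[-A,0]$ and let $\nu_s$ be the conjugate heat kernel measure based at a point at time $0$. Reversing \eqref{e:undo} gives a solution of \eqref{e:flow} on $[-\log A,\infty)$. It satisfies \eqref{e:H}, since $\lambda_1\geq\frac12$ by \cite{HN}. It therefore suffices to bound eigenvalues of $(g(-1),\nu_{-1})$ from above.

The first examples are the static flat tori $\RR^n/L\,\mathbf Z^n$. As $L\to\infty$, the density of $\nu_{-1}$ converges to the Gaussian density uniformly on compact sets. Using compactly supported test functions in the min-max principle, we get
\begin{align}\label{e:torus}
\limsup_{L\to\infty}\lambda_k\leq\gamma_k\,.
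\end{align}
The second term in \eqref{e:main} comes from negative curvature.

\begin{Lem}\label{l:hyp}
There are universal constants $c_1,C_1>0$ so that, for all $A\geq1$ and $z\geq1$, some Ricci flow on a closed surface over $[-A,0]$ has at least $c_1A^2\e^z$ eigenvalues of $(g(-1),\nu_{-1})$ in $[0,C_1A\,z^2]$.
\end{Lem}

\begin{proof}
Let $g_H$ have curvature $-1$, so that $g(s)=2\,(s+2A)\,g_H$ is a Ricci flow. Then $\nu_{-1}$ is the heat kernel measure of $g_H$ at time
\begin{align}
\tau=\int_{-1}^0\frac{ds}{2\,(s+2A)}\in\Big[\frac{1}{4A},\frac{1}{2A}\Big]\,.
\end{align}
By \cite{DM}, the heat kernel of the hyperbolic plane at time $\tau\leq1$ and distance $r$ is comparable, with universal constants, to
\begin{align}
\tau^{-1}\,(1+r)^{1/2}\,\e^{-\frac r2-\frac{r^2}{4\tau}}\,.
\end{align}
There are closed hyperbolic surfaces with arbitrarily large injectivity radius, and their heat kernels converge locally uniformly to that of the plane. Choose one on which the ball of radius $z+1$ about the base point is embedded and the same comparison holds on that ball.

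Put $\rho=\frac{1}{Az}$ and take a maximal $2\rho$-separated subset of the ball of radius $z$. Comparing areas shows that it has at least $c_1\,\e^z\rho^{-2}\geq c_1A^2\e^z$ points. The $\rho$-balls about these points are disjoint. On each of them $\frac{r^2}{4\tau}$ oscillates by at most $8$, so the density of $\nu_{-1}$ is constant up to a universal factor. Since $g(-1)\geq2A\,g_H$, a standard cutoff on each ball has Rayleigh quotient at most $C_1\,(A\rho^2)^{-1}=C_1A\,z^2$. The lemma follows from the min-max principle.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{t:main}]
By \eqref{e:torus}, only the second term of the minimum needs to be considered. Put $A=\e^{t-t_0}$ and $\ell=\frac1n\log(k+1)$. Fix a universal $z_0\geq1$ with $c_1\e^{z_0}\geq1$, and set $z=z_0+3\,(\ell-\log A)_+$.

Take the product of $\lfloor n/2\rfloor$ copies of the flow in Lemma \ref{l:hyp}. If $n$ is odd, include one long circle; by \eqref{e:torus}, it can be chosen to have at least $A$ eigenvalues in $[0,A]$. Eigenvalues add under products, and $3\lfloor n/2\rfloor\geq n$. Hence the number of eigenvalues in $[0,(C_1+1)\,n\,A\,z^2]$ is at least
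\begin{align}
A^n\,(c_1\e^z)^{\lfloor n/2\rfloor}\geq A^n\,\e^{n(\ell-\log A)_+}\geq k+1\,.
\end{align}
Thus $\lambda_k\leq(C_1+1)\,n\,A\,z^2$, as required.
\end{proof}

\section{Heat trace on a shrinker}

Let $(M,g,f)$ be a shrinker, with $f$ normalized and $\mu$ defined by
\begin{align}\label{e:norm}
S+|\nabla f|^2=f\,,\qquad S+\Delta f=\frac n2\,,\qquad\int\e^{-f}\,dv=(4\pi)^{n/2}\,\e^\mu\,.
\end{align}
We use three known facts. First, $S\geq0$, \cite{Ch}. Second, if $M$ is non-compact, then $f$ grows quadratically and volume grows at most polynomially, \cite{CaZ}. Third, by \cite[Theorem 1]{LW}, if $\sigma>0$ and $\phi$ is a compactly supported Lipschitz function with $\int\phi^2\,dv=1$, then
\begin{align}\label{e:LW}
\int\phi^2\log\phi^2\,dv\leq\sigma\int\big(4\,|\nabla\phi|^2+S\,\phi^2\big)\,dv-\mu-n-\frac n2\,\log(4\pi\sigma)\,.
\end{align}

Let $H$ be the heat kernel of $\cL$ with respect to $\e^{-f}\,dv$. The next bound was proved in \cite{WW} up to a dimensional constant. Like \cite{WW}, we use Davies' method, \cite{D}, with a weight depending on $f$. The new point is a choice of exponents for which every step is an equality on the Gaussian.

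\begin{Pro}\label{p:mehler}
For $x\in M$ and $\beta>0$,
\begin{align}
H(x,x,\beta)\leq\frac{\e^{-\mu}}{\big(4\pi\,(1-\e^{-\beta})\big)^{n/2}}\,\exp\Big(\big(1-\tanh\tfrac\beta4\big)\,f(x)\Big)\,.
\end{align}
\end{Pro}

\begin{proof}
Put $b=\frac\beta2$ and, for $t\in[0,b)$, define $\alpha$, $\kappa$, $p$ and $\sigma$ by
\begin{align}
\alpha=\frac{1}{\e^t+1}\,,\quad\kappa=\frac{1}{\e^{t+b}-1}\,,\quad1-\frac1p=\frac{1-\e^{-t-b}}{(1-\e^{-b})(1+\e^{-t})}\,,\quad\sigma=\frac{p-1}{p'}\,.
\end{align}
Then $p$ increases from $2$ to $\infty$. Logarithmic differentiation gives $\sigma^{-1}=p\,(\alpha+\kappa)$.

Let $\Omega$ be a bounded smooth domain, with $\Omega=M$ if $M$ is closed. Let $u$ solve $u_t=\cL u$ on $\Omega$ with Dirichlet boundary values and non-zero initial data $0\leq u_0\in C^\infty_c(\Omega)$. Since $\alpha'=-\alpha(1-\alpha)$, \eqref{e:norm} shows that $\psi=u\,\e^{-\alpha f}$ satisfies
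\begin{align}
\psi_t=\Delta\psi-(1-2\alpha)\,\langle\nabla f,\nabla\psi\rangle+\big(\alpha\,\Delta f+\alpha\,(1-\alpha)\,S\big)\,\psi\,.
\end{align}
Take all norms with respect to $dv$, and put $\phi=\psi^{p/2}/\|\psi^{p/2}\|_2$ and $q=\alpha+\frac{1-2\alpha}{p}$. Integrate by parts, and use $\Delta f=\frac n2-S$ together with
\begin{align}
q-\alpha\,(1-\alpha)=\frac{p-1}{p^2}+\Big(\alpha-\frac1p\Big)^2\,.
\end{align}
This gives
\begin{align}\label{e:davies}
\frac{d}{dt}\log\|\psi\|_p&=\frac{p'}{p^2}\int\Big(\phi^2\log\phi^2-\sigma\,\big(4\,|\nabla\phi|^2+S\,\phi^2\big)\Big)\,dv\notag\\
&\qquad+\frac{n\,q}{2}-\Big(\alpha-\frac1p\Big)^2\int S\,\phi^2\,dv\notag\\
&\leq-\frac{p'}{p^2}\,\Big(\mu+n+\frac n2\,\log(4\pi\sigma)\Big)+\frac{n\,q}{2}\,,
\end{align}
where the inequality used \eqref{e:LW} and $S\geq0$. The last line is integrable on $[0,b)$, and $\int_0^bp'/p^2\,dt=\frac12$. Therefore
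\begin{align}\label{e:ultra}
\|\psi(b)\|_\infty^2\leq\e^{-\mu}\,C\,\|\psi(0)\|_2^2\,,
\end{align}
where $C$ is determined by that integral and depends only on $n$ and $b$.

To evaluate $C$, consider the Gaussian shrinker, where $\mu=0$ and $S=0$. The function $u=(1-\e^{-t-b})^{-n/2}\,\e^{-\kappa f}$ solves $u_t=\cL u$ on $\RR^n$. For this solution, $\phi^2=(4\pi\sigma)^{-n/2}\,\e^{-|x|^2/4\sigma}$, which gives equality in \eqref{e:LW}. So equality holds in \eqref{e:davies} and \eqref{e:ultra}, and
\begin{align}
C=\frac{(1-\e^{-2b})^{-n}}{(1-\e^{-b})^{-n}\int_{\RR^n}\e^{-f\coth(b/2)}\,dx}=\big(4\pi\,(1-\e^{-\beta})\big)^{-n/2}\,.
\end{align}

As $\Omega$ exhausts $M$, the Dirichlet solutions increase to $\e^{t\cL}u_0$. Thus \eqref{e:ultra} gives
\begin{align}
\big(\e^{b\cL}u_0\big)^2(x)\leq\e^{-\mu}\,C\,\e^{2\alpha(b)f(x)}\int u_0^2\,\e^{-f}\,dv\,.
\end{align}
Take the supremum over $u_0$ of weighted norm one. The left side becomes $H(x,x,\beta)$, and $2\alpha(b)=1-\tanh\frac\beta4$.
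\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shrinker}]
For $0<a\leq1$, put $V(a)=\int\e^{-af}\,dv$. The growth estimates and $0\leq S\leq f$ justify differentiating $V$ and integrating $\dv(\e^{-af}\nabla f)$ to zero. By \eqref{e:norm}, we get
\begin{align}\label{e:V}
a^{1-\frac n2}\,\big(a^{\frac n2}\,V\big)'=\int\Big(\frac n2-a\,f\Big)\,\e^{-af}\,dv=(1-a)\int S\,\e^{-af}\,dv\geq0\,.
\end{align}
Hence $V(a)\leq a^{-n/2}\,(4\pi)^{n/2}\,\e^\mu$. With $a=\tanh\frac\beta4$, Proposition \ref{p:mehler} now gives
\begin{align}
\sum_k\e^{-\beta\lambda_k}=\int H(x,x,\beta)\,\e^{-f}\,dv\leq\Big((1-\e^{-\beta})\,\tanh\frac\beta4\Big)^{-n/2}=\big(1-\e^{-\beta/2}\big)^{-n}\,.
\end{align}
If equality holds, then \eqref{e:V} forces $S\equiv0$. The shrinker identity $\cL S=S-2\,|\Ric|^2$ then gives $\Ric=0$. Thus $\Hess_f=\frac12\,g$, and the shrinker is the Gaussian.
\end{proof}

\end{document}
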